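# Homotopes and the Classification of Conformal Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram attaches a symmetric space $M_\alpha$ to every structural transformation $\alpha$ of a Jordan triple system, and imbeds all these spaces into one projective completion. We prove that this construction is *exhaustive* for every real or complex JB\*-triple, of arbitrary dimension: up to translation, every connected open symmetric space with conformal symmetries is a component of some $M_\alpha$. The reason is that a linear map whose graph is a Lie triple system must be structural. This also holds for Jordan pairs with enough elements of rank one in characteristic different from $2,3,5$, and it fails in characteristics $3$ and $5$. In finite dimension we determine the image of $M_\alpha$ for *all* $\alpha$, invertible or not, by one explicit polynomial. The imbedding itself is obtained over every ring containing $\frac12$.

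**Contents:**

0. Introduction
1. Jordan pairs and their geometries
2. The imbedding of homotopes
3. The global equation of a homotope
4. Lie triple graphs and structural transformations
5. Classification of conformal symmetric spaces
6. Some counterexamples

Appendix A: Reduced elements

**AMS-classification:** 17C37, 53C35. Secondary: 17C65, 17B60.

**Key words:** Homotope, structural transformation, Jordan pair, JB\*-triple, Lie triple system, symmetric space, generic norm.

## 0. Introduction

**0.1. Homotopes and conformal symmetric spaces.** Let $V=(V^+,V^-)$ be a Jordan pair with projective completion $(X^+,X^-)$. A linear map $\alpha:V^+\to V^-$ is *structural* if
$$Q(\alpha x)=\alpha\,Q(x)\,\alpha\qquad(x\in V^+).$$
Such a map defines a Jordan triple system, the *$\alpha$-homotope*, and hence a symmetric space $M_\alpha$. The main theorem of Bertram's paper [Be08, Th. 4.3], stated for triple systems over rings containing $\frac16$, provides an imbedding $\Phi_\alpha$ of $M_\alpha$ into $X^+$. It describes the part of the image that lies in the chart $V^+$, and it describes the whole image if $\alpha$ is invertible.

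Two questions remain. Which subset of $X^+$ is $\Phi_\alpha(M_\alpha)$ when $\alpha$ is singular? And does the construction give *all* symmetric spaces that are open in $X^+$ and have conformal symmetries?

For finite-dimensional semisimple Jordan algebras, the second question goes back to Rivilis [Ri70], who characterized the linear maps belonging to such domains. We claim no novelty for that case. Makarevich [Ma73] listed the open symmetric orbits of reductive groups in symmetric $R$-spaces, and related finite-dimensional results in parabolic geometry are in [Za09] and [Gr13]. Bertram and Bieliavsky [BeBi10] classified the structural transformations of the classical real Jordan pairs; there, as in [Be08], structurality is a hypothesis. Here we *deduce* structurality, by an argument that needs neither finite dimension nor a classification.

**0.2. Example: Grassmannians.** Let $V^+=M(q,p;\mathbb K)$ and $V^-=M(p,q;\mathbb K)$ over a field, so that $X^+$ is the Grassmannian of $p$-spaces in $\mathbb K^{p+q}$. If $\beta_1,\beta_2$ are symmetric matrices and $\beta_1$ is invertible, then $\alpha x=\beta_1^{-1}x^t\beta_2$ is structural. The associated symmetric space consists of the subspaces on which $\beta_1\oplus\beta_2$ is non-degenerate [Be08, 6.5]. The subspace $\{((1-yx)v,xv)\mid v\in\mathbb K^p\}$ has this property if and only if
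$$\det\big((1-yx)^t\beta_1(1-yx)+x^t\beta_2x\big)\ne0. \tag{0.1}$$
This condition makes sense outside the chart $V^+$ and for singular $\beta_2$. Our first question asks for such a Gram determinant for an arbitrary Jordan pair.

To illustrate the second question, take any linear map $\alpha$ and consider the space of block matrices
$$\begin{pmatrix}0&\alpha x\\ x&0\end{pmatrix},\qquad x\in V^+.$$
A symmetric space only requires it to be closed under $[[A,B],C]$. Structurality means that it is closed under $ABC+CBA$. So we must show that a Lie condition implies a Jordan condition.

**0.3. Results and plan of this work.** Chapter 1 fixes the notation. The theorem of [Be08] is then strengthened in three ways.

- **The imbedding** (Th. 2.3) exists over every ring containing $\frac12$. We include a proof of injectivity for non-stable geometries, which is omitted in [Be08, C.4].
- **The image** (Th. 3.3) is determined for every $\alpha$ and every finite-dimensional Jordan pair over an infinite field, semisimple or not. It is the set where a polynomial generalizing (0.1) does not vanish.
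- **The converse** (Th. 5.3) is our main result. For every real or complex JB\*-triple, the construction is a *bijection* from the bounded structural transformations onto the pointed conformal symmetric spaces. This covers all C\*-algebras. The algebraic part of the proof (Th. 4.3) also works over fields of characteristic different from $2,3,5$, for pairs with enough elements of rank one.

Chapter 6 shows that the algebraic converse fails in characteristics $3$ and $5$, and for degenerate pairs. We do not settle it for arbitrary non-degenerate pairs (Section 6.5). The same chapter answers a question of [Be08, 5.6] on invariant measures. Appendix A contains the rules for computing with elements of rank one.

**Notation.** The base ring $\mathbb K$ is commutative and contains $\frac12$. Jordan pairs are understood in the quadratic sense of [Lo75]. "Almost all" means "all but finitely many".

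## 1. Jordan pairs and their geometries

**1.1. Identities.** We write $Q(x,z)=Q(x+z)-Q(x)-Q(z)$ and
$$\{x,y,z\}=D(x,y)z=Q(x,z)y,\qquad B(x,y)=1-D(x,y)+Q(x)Q(y).$$
By [Lo75, §§1–3], the pair $(D(x,y),-D(y,x))$ is a derivation of $V$, and the following identities hold:

- (J1) $D(x,y)Q(x)=Q(x)D(y,x)=Q(x,Q(x)y)$,
- (J2) $D(Q(x)y,y)=D(x,Q(y)x)$,
- (J3) $Q(Q(x)y)=Q(x)Q(y)Q(x)$,
- (J4) $D(x,y)^2=D(Q(x)y,y)+2Q(x)Q(y)$,
- (J5) $Q(B(x,y)z)=B(x,y)Q(z)B(y,x)$.

The pair $(x,y)$ is *quasi-invertible* if $B(x,y)$ is invertible. This condition is symmetric in $x$ and $y$, and we then put $x^y=B(x,y)^{-1}(x-Q(x)y)$. The Jordan pair is *non-degenerate* if $Q(x)=0$ implies $x=0$.

**1.2. The projective completion.** We recall the construction from [Lo95] and [BeNe04]. Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$ be the Tits–Kantor–Koecher algebra of $V$. Here $\mathfrak g_{\pm1}=V^\pm$, and $\mathfrak g_0\subset\operatorname{End}V^+\times\operatorname{End}V^-$ is spanned by $E=(1,-1)$ and the brackets
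$$[x,y]=(-D(x,y),D(y,x))\qquad(x\in V^+,\ y\in V^-).$$
For $v\in V^\pm$, the map $e^v=1+\operatorname{ad}v+\frac12(\operatorname{ad}v)^2$ is an automorphism of $\mathfrak g$, with $e^vE=E\mp v$. Let $G$ be the group generated by these maps, and let $H$ be the stabilizer of $E$. Note that $G$ preserves every ideal of $\mathfrak g$.

Put $P^\pm=He^{V^\pm}$ and $X^\pm=G/P^\mp$, with base points $o^\pm$. Two points are *transversal*, written $x\top y$, if $(x,y)$ lies in the $G$-orbit of $(o^+,o^-)$. The set of points transversal to $y$ is denoted by $y^\top$. We identify $V^\pm$ with $(o^\mp)^\top$ via $v\mapsto e^vo^\pm$.

For $x\in V^\pm$ and $y\in V^\mp$, the point $e^y.x$ lies in $V^\pm$ exactly when $(x,y)$ is quasi-invertible, and then it equals $x^y$. Consequently, $x\top y$ if and only if $(x,-y)$ is quasi-invertible. The geometry is *stable* if any two points of $X^\pm$ have a common transversal point.

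The automorphism $\sigma$ which equals $(-1)^i$ on $\mathfrak g_i$ acts on $X^\pm$. For a transversal pair $(x,y)=g(o^+,o^-)$ we put $(-1)_{x,y}=g\sigma g^{-1}$.

**1.3. Homotopes.** For structural $\alpha$, let $V_\alpha=(V^+,V^+)$ with $Q_\alpha(x)=Q(x)\alpha$. This is a Jordan pair, since $(\mathrm{id},\alpha)$ and $(\alpha,\mathrm{id})$ imbed it into the product of $V$ with its opposite. We denote its completion by $(X_\alpha^+,X_\alpha^-)$.

Exchanging the two copies of $V^+$ induces a bijection $p_\alpha:X_\alpha^+\to X_\alpha^-$, and the relation $x\top p_\alpha(y)$ is symmetric in $x,y$. The symmetric space of the homotope is
$$M_\alpha=\{x\in X_\alpha^+\mid x\top p_\alpha(x)\}.$$
Its symmetries are the maps $(-1)_{x,p_\alpha(x)}$, and they commute with $p_\alpha$.

**1.4. Reduced elements.** Let $\mathbb K$ be a field. An element $a\in V^\pm$ is *reduced* if $Q(a)V^\mp\subset\mathbb Ka$. It then defines a linear form $\lambda_a$ on $V^\mp$ by
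$$Q(a)y=\lambda_a(y)\,a,$$
with the convention $\lambda_0=0$.

We say that $V$ *has enough reduced elements* if, after some extension of the base field, these forms separate the points of $V^+$ and of $V^-$. Separation persists under further field extensions. It implies non-degeneracy, because $\lambda_a(Q(y)a)=\lambda_a(y)^2$ by (J1).

A finite-dimensional semisimple pair over an algebraically closed field is non-degenerate and is spanned by reduced elements, namely by the components of its primitive idempotents [Lo75]. By Lemma A.1(5), every finite-dimensional semisimple pair over a perfect field therefore has enough reduced elements. So does every Jordan pair of bounded operators between two Banach spaces that contains all operators of rank one.

## 2. The imbedding of homotopes

For $g\in G$, let $g_{11}:V^+\to V^+$ be the restriction of $g$ to $\mathfrak g_1$, followed by the projection onto $\mathfrak g_1$. The transversality criterion of [BeNe04, Cor. 1.8] requires two operators of this kind to be invertible. We need a version involving only one of them. The first step of its proof is taken from [BeNe04, Th. 1.6].

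**Lemma 2.1.** *We have $o^+\top go^-$ if and only if $g_{11}$ is surjective. In this case $g_{11}$ is bijective.*

**Proof.** Transversality means that $g=e^yhe^v$ with $y\in V^-$, $h\in H$ and $v\in V^+$. Then $g_{11}=h|_{V^+}$ is bijective.

Conversely, suppose that $g_{11}$ is surjective. Put $k=g^{-1}$, $\mathfrak g'_j=k\mathfrak g_j$ and $\mathfrak p=\mathfrak g'_0\oplus\mathfrak g'_{-1}$. Then $V^++\mathfrak p=\mathfrak g$. We are free to replace $k$ by $e^vke^y$, and it suffices to reach $k\in H$.

There is $v\in V^+$ with $E+v\in\mathfrak p$. After replacing $k$ by $e^vk$ we have $E\in\mathfrak p$. Then $\mathfrak p$ and $\mathfrak g'_{-1}$ are stable under $\operatorname{ad}E$, hence graded, and so $\mathfrak p\supset\mathfrak g_0\oplus\mathfrak g_{-1}$. Since $[E,kE]\in\mathfrak g'_{-1}$, the components of $kE$ of degree $\pm1$ lie in $\mathfrak g'_{-1}$. As $ke^yE=kE+ky$, we can also arrange that $kE\in\mathfrak g_0$.

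Now $\mathfrak g$ is the direct sum of the modules $\mathfrak g_{ij}=\mathfrak g_i\cap\mathfrak g'_j$. We have $\mathfrak g_{i1}=0$ for $i\le0$, so $\mathfrak g'_1\subset V^+$. The ideal $V^+\oplus[V^+,V^-]\oplus V^-$ is preserved by $k$, and therefore
$$\mathfrak g_{-1,0}\subset[\mathfrak g'_1,\mathfrak g'_{-1}]\subset[V^+,\mathfrak g]\subset\mathfrak g_1\oplus\mathfrak g_0.$$
Thus $\mathfrak g_{-1,0}=0$, and $\mathfrak g_{ij}=0$ whenever $i<j$.

It follows that the modules $\mathfrak r_d=\bigoplus_{i-j\ge d}\mathfrak g_{ij}$ are ideals, hence preserved by $k$. Grade $\mathfrak r_d/\mathfrak r_{d+1}$ by the index $i$. On this quotient, $k$ is bijective and raises degrees by $d$. Only finitely many degrees occur, so the quotient is zero for $d>0$. Hence $\mathfrak g'_i=\mathfrak g_i$ for all $i$, and $kE=E$. ∎

**Proposition 2.2.** *Let $\phi:U\to V$ be a homomorphism of Jordan pairs such that $\phi^+$ is bijective. There are unique base point preserving maps $\Phi^\pm:X^\pm(U)\to X^\pm(V)$ that intertwine $e^u$ with $e^{\phi u}$ for all $u\in U^+\cup U^-$. They satisfy*
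$$x\top y\iff\Phi^+x\ \top\ \Phi^-y.$$
*Moreover, $\Phi^+$ is injective and maps each chart $y^\top$ onto $(\Phi^-y)^\top$.*

**Proof.** Let $\Gamma\subset G(U)\times G(V)$ be generated by the pairs $(e^u,e^{\phi u})$. Let $\mathfrak t\subset\mathfrak g(U)\times\mathfrak g(V)$ be the subalgebra generated by $(E,E)$ and the graphs of $\phi^\pm$. It is graded and $\Gamma$-stable, and its parts of degree $\pm1$ are these graphs. For $(g,g')\in\Gamma$ we thus have $g'_{11}\phi^+=\phi^+g_{11}$. By Lemma 2.1,
$$o^+\top go^-\iff o^+\top g'o^-. \tag{2.1}$$

Suppose that $g\in H(U)$. By (2.1) we can write $g'=e^yhe^v$. Since $(E,g'E)\in\mathfrak t$, the element $g'E=e^y(E-hv)$ has degree zero. This forces first $v=0$ and then $y=0$, so $g'\in H(V)$. Multiplying by a generator of $\Gamma$, we see that $g\in P^\pm(U)$ implies $g'\in P^\pm(V)$.

Hence $\Phi^\pm(go^\pm)=g'o^\pm$ is well defined, and it is the only possible definition. The statement on transversality follows from (2.1) by equivariance. The chart $U^+$ is mapped bijectively onto $V^+$, and equivariance gives the same for all charts. Finally, if $\Phi^+x=\Phi^+x'$ and $x\top y$, then also $x'\top y$. So $x$ and $x'$ lie in one chart, and $x=x'$. ∎

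**Theorem 2.3.** *Let $V$ be any Jordan pair over $\mathbb K$ and let $\alpha$ be structural. The identity of $V^+$ extends canonically to an injection $\Phi_\alpha:X_\alpha^+\to X^+$. Its image $\mathcal D_\alpha$ is the orbit of $o^+$ under the group generated by all $e^u$ and $e^{\alpha u}$, $u\in V^+$. The map $\alpha$ extends uniquely to a map $\tilde\alpha:\mathcal D_\alpha\to X^-$ such that*
$$\tilde\alpha\circ e^u=e^{\alpha u}\circ\tilde\alpha,\qquad\tilde\alpha\circ e^{\alpha u}=e^u\circ\tilde\alpha. \tag{2.2}$$
*Furthermore:*

1. *For $x\in X^+$ and $y\in\mathcal D_\alpha$, we have $x\top\tilde\alpha(y)$ if and only if $x\in\mathcal D_\alpha$ and $y\top\tilde\alpha(x)$.*
2. *$\Phi_\alpha(M_\alpha)=\{x\in\mathcal D_\alpha\mid x\top\tilde\alpha(x)\}$. The symmetries of this space are the maps $(-1)_{x,\tilde\alpha(x)}$, and they commute with $\tilde\alpha$.*
3. *If the geometry of $V$ is stable, then $\mathcal D_\alpha=\bigcup_{u\in V^+}(\alpha u)^\top$.*

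**Proof.** Following [Be08], we use the homomorphism $(\mathrm{id},\alpha):V_\alpha\to V$. Apply Proposition 2.2 and set
$$\Phi_\alpha=\Phi^+,\qquad\tilde\alpha=\Phi^-\circ p_\alpha\circ\Phi_\alpha^{-1}.$$
Equivariance gives the description of $\mathcal D_\alpha$ and (2.2).

The proposition also shows that $\tilde\alpha(y)^\top\subset\mathcal D_\alpha$, and that $\Phi_\alpha$ carries the symmetric relation $x\top p_\alpha(y)$ to the relation $x\top\tilde\alpha(y)$. This proves (1) and the first part of (2). The pair $(\sigma,\sigma)$ normalizes $\Gamma$, so $\Phi^\pm$ intertwine $(-1)_{x,y}$ with $(-1)_{\Phi^+x,\Phi^-y}$. This proves the rest of (2).

By (1), each chart $(\alpha u)^\top$ lies in $\mathcal D_\alpha$. Conversely, let $y\in\mathcal D_\alpha$. Stability provides a point $u$ transversal to both $o^-$ and $\tilde\alpha(y)$. Then $u\in V^+$, and $y\top\alpha u$ by (1). ∎

Intersecting (2) with $V^+$ gives the condition of [Be08, Th. 4.3] that $B(x,-\alpha x)$ be invertible. For invertible $\alpha$, the map $\tilde\alpha$ is the polarity of that theorem. Parts (1) and (2) are anticipated in Remark 4.4 and the unproved Theorem C.5 of [Be08].

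## 3. The global equation of a homotope

**3.1. The generic norm.** In this chapter, $V$ is finite-dimensional over an infinite field $\mathbb K$. The generators of $G$ act birationally on $V^\pm$, and hence so does every element of $G$. Thus each point of $X^\pm$ is transversal to all points of a non-empty Zariski open subset of $V^\mp$. It follows that the geometry is stable and that every point of $X^+$ has the form
$$[\xi]:=e^y.x,\qquad\xi=(x,y)\in V^+\times V^-.$$

Extend scalars to the algebraic closure. Let $N$ be the generic norm of the semisimple pair $V/\operatorname{Rad}V$, regarded as a polynomial on $V^+\times V^-$. We use the following facts from [Lo75, §§4, 16, 17].

- (N1) $N(x,y)\ne0$ if and only if $(x,y)$ is quasi-invertible. Moreover, $N(x,0)=N(0,y)=1$.
- (N2) For quasi-invertible $(x,y)$ we have $N(x,y+y')=N(x,y)N(x^y,y')$ and $N(x+x',y)=N(x,y)N(x',y^x)$.
- (N3) If one argument of $N$ is reduced, hence of rank at most one, then $N$ has degree at most one in the other argument.

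Recall also that an element lies in the radical if and only if it forms a quasi-invertible pair with every element of the opposite space.

**Lemma 3.2.** *If $\alpha$ is structural, then $N(x,\alpha z)=N(z,\alpha x)$ for all $x,z\in V^+$.*

**Proof.** We work over the algebraic closure. By Theorem 2.3(1), both sides have the same zeros. In particular, $\alpha$ maps $\operatorname{Rad}V^+$ into $\operatorname{Rad}V^-$, so we may assume that $V$ is semisimple.

If $a$ is reduced, then so is $\alpha a$. The functions $N(a,\alpha z)$ and $N(z,\alpha a)$ are affine in $z$, have constant term $1$, and have the same zeros. Hence they are equal.

Suppose that the claim holds for some $x$ and all $z$. Take $z$ in the dense open set where $N(z,\alpha x)\ne0$, and put $w=z^{\alpha x}$. By (2.2), $(\alpha z)^x=\alpha w$. So (N2) gives
$$N(x+a,\alpha z)=N(x,\alpha z)N(a,\alpha w)=N(z,\alpha x)N(w,\alpha a)=N(z,\alpha(x+a)).$$
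Thus the claim holds for $x+a$. Since every element is a sum of reduced ones, the lemma follows. ∎

**Theorem 3.3.** *Let $\alpha$ be any structural transformation. For $\xi=(x,y)$ and $\eta=(z,w)$ in $V^+\times V^-$, put*
$$F_\alpha(\xi,\eta)=N(x,y)\,N(z,w)\,N\big(x^y,-\alpha(z^w)\big).$$

1. *$F_\alpha$ is a polynomial, symmetric in $\xi$ and $\eta$. Its degree is bounded independently of $\alpha$, and its coefficients depend polynomially on $\alpha$.*
2. *$F_\alpha(\xi,\eta)\ne0$ if and only if $[\eta]\in\mathcal D_\alpha$ and $[\xi]\top\tilde\alpha[\eta]$.*

*In particular,*
$$\mathcal D_\alpha=\{[\eta]\mid F_\alpha(\cdot,\eta)\not\equiv0\},\qquad\Phi_\alpha(M_\alpha)=\{[\xi]\mid F_\alpha(\xi,\xi)\ne0\}.$$

**Proof.** (1) Symmetry follows from Lemma 3.2. By (N2),
$$F_\alpha(\xi,\eta)=N(z,w)\,N\big(x,y-\alpha(z^w)\big)=N(x,y)\,N\big(z,w-\alpha(x^y)\big). \tag{3.1}$$
So the denominator of $F_\alpha$ divides both a power of $N(z,w)$ and a power of $N(x,y)$. These polynomials involve different variables, hence $F_\alpha$ is a polynomial.

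By its definition, $F_\alpha$ is a fixed polynomial in $(\alpha,\xi,\eta)$ divided by a fixed power of $N(x,y)N(z,w)$. This bounds its degree. It also shows that its Taylor coefficients at $0$ are polynomials in $\alpha$.

(2) For $u\in V^+$, the relation $[\eta]\top\alpha u$ is equivalent to $N(z,w-\alpha u)\ne0$. By Theorem 2.3(3), such a $u$ exists exactly when $[\eta]\in\mathcal D_\alpha$. If none exists, the last expression in (3.1) shows that $F_\alpha(\cdot,\eta)=0$.

Now fix $u$, and consider the open set $O$ of pairs $(\xi,\eta)$ with $N(z,w-\alpha u)\ne0$. On $O$ put $v=z^{w-\alpha u}$. Then $[\eta]=e^{\alpha u}.v$, so $\tilde\alpha[\eta]=e^ue^{\alpha v}o^-$. By Lemma 2.1, the relation $[\xi]\top\tilde\alpha[\eta]$ holds exactly where the regular function
$$\Delta=\det\big(e^{-x}e^{-y}e^ue^{\alpha v}\big)_{11}$$
is non-zero. It remains to show that $\Delta$ and $F_\alpha$ have the same zeros in $O$, and this may be checked over the algebraic closure.

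Where $N(z,w)\ne0$, we have $\tilde\alpha[\eta]=\alpha(z^w)$, and the claim follows from the middle expression in (3.1). Where $N(x,y)\ne0$, it follows from the last expression and Theorem 2.3(1). So the two zero sets agree outside a closed set of codimension at least two. All their irreducible components have codimension at most one, and therefore they coincide. ∎

In the situation of Section 0.2, the polynomial $F_\alpha(\xi,\xi)$ is the determinant (0.1) divided by $\det\beta_1$. In general, the theorem shows that the spaces vary continuously with $\alpha$ on all of $X^+$, including at singular parameters.

**Corollary 3.4.** *Let $\mathbb K=\mathbb C$, and let $\alpha_n\to\alpha$ be structural. A point of $X^+$ lies in $\Phi_\alpha(M_\alpha)$ if and only if one of its neighborhoods lies in $\Phi_{\alpha_n}(M_{\alpha_n})$ for almost all $n$.*

**Proof.** In each chart $x\mapsto[\xi]$, with $\xi=(x,y)$ and $y$ fixed, the polynomials $F_{\alpha_n}(\xi,\xi)$ converge locally uniformly to $F_\alpha(\xi,\xi)$. The limit equals $1$ at $x=0$. One implication is now immediate, and the other is Hurwitz's theorem. ∎

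## 4. Lie triple graphs and structural transformations

**4.1. The defect of a linear map.** Let $\alpha:V^+\to V^-$ be any linear map, and abbreviate $\bar x=\alpha x$. The *defect* of $\alpha$ is
$$S(x,y,z)=\alpha\{x,\bar y,z\}-\{\bar x,y,\bar z\}\qquad(x,y,z\in V^+).$$
It is symmetric in $x$ and $z$, and it vanishes if and only if $\alpha$ is structural. In $\mathfrak g$ we have
$$[[x+\bar x,y+\bar y],z+\bar z]=\big(\{y,\bar x,z\}-\{x,\bar y,z\}\big)+\big(\{\bar y,x,\bar z\}-\{\bar x,y,\bar z\}\big).$$
This element lies in the graph $\mathfrak q_\alpha=\{x+\bar x\mid x\in V^+\}$ exactly when $S(x,y,z)=S(y,x,z)$. Hence *the graph is a Lie triple system if and only if $S$ is totally symmetric.*

**Proposition 4.2.** *Let $V$ be a non-degenerate Jordan pair over an infinite field of characteristic different from $2,3,5$. If $S$ is totally symmetric, then $\lambda_a\circ S=0$ for every reduced $a\in V^+$.*

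**Proof.** We use Lemma A.1 and write $W^\pm$ for the span of the reduced elements of $V^\pm$. For reduced $a\ne0$ put
$$b=\bar a,\quad\nu=\lambda_a(b),\quad\ell=\lambda_a\circ\alpha,\quad L=D(a,b),\quad L'=D(b,a).$$
By (J1), (J2) and (J4),
$$L^2-\nu L=2Q(a)Q(b),\quad L'^2-\nu L'=2Q(b)Q(a),\quad L'Q(b)=Q(b)L,\quad\lambda_aL'=2\nu\lambda_a.$$
The relation $S(a,a,c)=S(a,c,a)$ reads
$$S(a,a,c)=(\alpha L-L'\alpha)c=2\ell(c)b-2Q(b)c\qquad(c\in V^+). \tag{4.1}$$
Each of the following steps is a statement about all reduced $a\in V^+$.

*Step 1: $S(a,a,a)=0$.* Put $s=\frac12S(a,a,a)=\nu b-Q(b)a$. By non-degeneracy it suffices to show that $Q(s)=0$. From (J1) and (J3) we get
$$2Q(s)=2Q(b)\big(\nu^2-\nu L+Q(a)Q(b)\big)=Q(b)(L-\nu)(L-2\nu). \tag{4.2}$$

Suppose first that $\nu\ne0$. By A.1(1), both $L$ and $L'$ are diagonalizable. Let $c\in\ker L$. Then $Q(a)Q(b)c=0$, and applying $\lambda_a$ to (4.1) gives $-2\nu\ell(c)=2\nu\ell(c)$. Thus $\ell(c)=0$. Now $2Q(b)c=L'\bar c$ lies in the image of $L'$. It also lies in the kernel of $L'$, because $L'Q(b)c=Q(b)Lc=0$. Hence
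$$Q(b)c=0\quad\text{and}\quad S(a,a,c)=0\qquad(\nu\ne0,\ c\in\ker L). \tag{4.3}$$
The image of $(L-\nu)(L-2\nu)$ lies in $\ker L$, so (4.2) gives $Q(s)=0$.

Now suppose that $\nu=0$. Then $L^3=0$ and $L'^3=0$. The operator $Z=\alpha L-L'\alpha$ therefore satisfies
$$ZL^2+L'ZL+L'^2Z=\alpha L^3-L'^3\alpha=0. \tag{4.4}$$
Applying $\lambda_a$ to (4.1) gives $\ell(Lc)=-2\lambda_a(Q(b)c)$. We have $\ell(L^2c)=0$, since $L^2c\in\mathbb Ka$ and $\ell(a)=\nu=0$. Moreover, $L'b=2Q(b)a$ and $L'^2b=2Q(b)Q(a)b=0$. Substituting the right hand side of (4.1) for $Z$ in (4.4), we obtain
$$0=2\ell(Lc)\,L'b-6Q(b)L^2c=-8Q(s)c-12Q(s)c=-20\,Q(s)c.$$
Since $20\ne0$, we again have $Q(s)=0$.

*Step 2: $S(a,a,\cdot)=0$.* For $x\in V^+$ and $y\in V^-$, the elements $a_t=B(x,ty)a$ are reduced. So $S(a_t,a_t,a_t)=0$ by Step 1. Since $3\ne0$, the coefficient of $t$ gives
$$S(a,a,\{x,y,a\})=0. \tag{4.5}$$
If $\nu\ne0$, then $V^+=\ker L\oplus\operatorname{im}L$, and the claim follows from (4.3) and (4.5).

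Let $\nu=0$, so that $Q(b)a=0$ by Step 1. By A.1(4), the polynomial
$$\nu(t)=\lambda_a\big(B(ty,x)\,\alpha a_t\big)$$
equals $\lambda_{a_t}(\alpha a_t)$ for almost all $t$. If it is non-zero for some choice of $x,y$, then the case just treated gives $S(a_t,a_t,\cdot)=0$ for almost all $t$, and hence for $t=0$.

We may thus assume that $\nu(t)$ vanishes identically for all $x,y$. Put
$$c=\{x,y,a\},\qquad z=\{y,x,b\},\qquad\rho=\lambda_a(z).$$
The coefficient of $t$ in $\nu(t)$ gives $\ell(c)=-\rho$. By (4.1) and (4.5), it follows that $Q(b)c=-\rho b$. Applying the derivation $(D(x,y),-D(y,x))$ to $Q(b)a=0$, we find
$$D(z,a)b=Q(b)c=-\rho b.$$
On the other hand, $D(z,a)$ is annihilated by the polynomial $T(T-\rho)(T-2\rho)$, by A.1(1). Hence $6\rho^3b=0$. So $\rho=0$; this is also true if $b=0$, for then $z=0$.

We have shown that $\lambda_a\{y,x,b\}=0$ for all $x,y$. For reduced $d\in V^+$ and $f\in V^-$, parts (3) and (4) of Lemma A.1 now give
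$$\lambda_d(L'y)=\lambda_a\{b,d,y\}=0,\qquad\lambda_f(Lx)=\lambda_a\{b,x,f\}=0.$$
Since $L'y\in W^-$ and $Lx\in W^+$, A.1(5) yields $L'=0$ and $L=0$. The claim follows from (4.1).

*Step 3: $\bar a$ is reduced, and $\lambda_{\bar a}=\lambda_a\circ\alpha$.* By Step 2 and (4.1),
$$Q(\bar a)c=\lambda_a(\bar c)\,\bar a. \tag{4.6}$$
This proves the claim if $\bar a\ne0$. If $\bar a=0$, apply (4.6) to $a_t=B(c,t\bar c)a$. The coefficient of $t$ gives $\lambda_a(\bar c)\,\alpha\{c,\bar c,a\}=0$. In this case we also have
$$\alpha\{c,\bar c,a\}=S(c,c,a)=S(c,a,c)=-2Q(\bar c)a.$$
Applying $\lambda_a$, we get $\lambda_a(\bar c)^3=0$. So $\lambda_a\circ\alpha=0=\lambda_{\bar a}$.

*Step 4: $S(a,\cdot,\cdot)=0$.* Let $x,u\in V^+$, and let $d\in V^+$ be reduced. By Step 3,
$$\lambda_d(S(x,a,u))=\lambda_{\bar d}\{x,\bar a,u\}-\lambda_d\{\bar x,a,\bar u\}.$$
By A.1(3), this expression is symmetric in $a$ and $d$. But A.1(4) gives
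$$\begin{aligned}\lambda_d(S(a,x,u))&=\lambda_{\bar d}\{a,\bar x,u\}-\lambda_d\{\bar a,x,\bar u\}\\&=\lambda_a\{\bar d,u,\bar x\}-\lambda_{\bar a}\{d,\bar u,x\}=-\lambda_a(S(d,u,x)).\end{aligned}$$
As $S$ is totally symmetric, the same expression is also skew-symmetric in $a$ and $d$, so it is zero. Since $\alpha W^+\subset W^-$, we have $S(x,a,u)\in W^-$, and A.1(5) proves the claim.

*Step 5: $\lambda_a\circ S=0$.* Let $x,u\in V^+$, and put $a'=Q(x)\bar a$, which is reduced. Step 4, applied to $a$ and to $a'$, gives
$$\alpha\{u,\bar x,a\}=\{\bar u,x,\bar a\},\qquad Q(\bar x)a=\alpha a',\qquad\alpha Q(u)\alpha a'=Q(\bar u)a'.$$
Therefore $\alpha$ maps $B(u,t\bar x)a$ to $B(\bar u,tx)\bar a$. By Step 3 and A.1(4), for almost all $t$,
$$\lambda_a\circ B(t\bar x,u)\circ\alpha=\lambda_a\circ\alpha\circ B(tx,\bar u).$$
Comparing the coefficients of $t$, we obtain $\lambda_a(S(x,u,\cdot))=0$. ∎

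The Jordan pair of a complex JB\*-triple $Z$ is $(Z,\overline Z)$, where $\overline Z$ is the conjugate space. That of a real JB\*-triple is $(Z,Z)$. In both cases $\|Q(x)x\|=\|x\|^3$, so the pair is non-degenerate. It need not contain any non-zero reduced element.

**Theorem 4.3.** *Let $\alpha:V^+\to V^-$ be linear, and assume one of the following:*

- *(a) $\mathbb K$ is a field of characteristic different from $2,3,5$, and $V$ has enough reduced elements;*
- *(b) $V$ is the Jordan pair of a real or complex JB\*-triple, and $\alpha$ is bounded.*

*Then the graph of $\alpha$ is a Lie triple system if and only if $\alpha$ is structural.*

**Proof.** We have to show that $S$ vanishes if it is totally symmetric. Both properties are unaffected by field extensions. In case (a), pass to an infinite field over which the forms $\lambda_a$ separate points, and apply Proposition 4.2.

In case (b), the complexification of a real JB\*-triple is a complex one [IKR95], so we may assume that $Z$ is complex. We use two facts about its bidual.

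- $Z^{**}$ is a JB\*-triple containing $Z$ as a subtriple, and its product is separately weak\*-continuous ([Di86], [BT86]).
- For each extreme point $\varphi$ of the unit ball of $Z^*$, there is a minimal tripotent $a\in Z^{**}$ such that $Q(a)y=\overline{\varphi(y)}\,a$ for all $y\in Z^{**}$ ([FR85, Prop. 4]).

The defect of the bitranspose $\alpha^{**}$ extends $S$ and is separately weak\*-continuous. Since $Z$ is weak\*-dense in $Z^{**}$, this defect is totally symmetric. Proposition 4.2, applied to $Z^{**}$, shows that $\varphi\circ S=0$ for every extreme point $\varphi$. By the Krein–Milman theorem, $S=0$. ∎

## 5. Classification of conformal symmetric spaces

**5.1. Conformal symmetric spaces.** Let $V$ be a Banach Jordan pair over $\mathbb R$ or $\mathbb C$. Over $\mathbb C$, "smooth" will mean holomorphic. By [BeNe05], the spaces $X^\pm$ are manifolds with charts $gV^\pm$, the group $G$ acts by diffeomorphisms, and transversality is an open condition.

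A *conformal symmetric space* is a non-empty connected open set $M\subset X^+$ together with a smooth map $p:M\to X^-$ such that, for all $x\in M$:

- $x\top p(x)$;
- the map $\sigma_x:=(-1)_{x,p(x)}$ preserves $M$ and commutes with $p$.

Then $\sigma_x\sigma_y\sigma_x=\sigma_{\sigma_x(y)}$, so $M$ is a symmetric space with product $\mu(x,y)=\sigma_x(y)$. We call $(M,p)$ *pointed* if $o^+\in M$ and $p(o^+)=o^-$. Every conformal symmetric space is a $G$-translate of a pointed one.

**Remark 5.2.** For a JB\*-triple, the existence of $p$ is automatic. Suppose that a connected open set $M$ carries a smooth symmetric space structure whose symmetries come from the conformal group $G\cdot\operatorname{Aut}(V)$.

An element of this group that fixes $o^+$ has the form $e^yh$, with $y\in V^-$ and $h\in\operatorname{Aut}(V)$. If its tangent map is $-1$, then $h=-1$ on $V^+$, and the element acts by
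$$x\mapsto-x+Q(x)y+O(\|x\|^3).$$
The map $y\mapsto Q(\cdot)y$ is bounded below, because $\|Q(y)y\|=\|y\|^3$. It follows that $h=\sigma$, and that $y$ is a continuous linear function of the second derivative at $0$. The element is then $(-1)_{o^+,y/2}$. Translating this to each point of $M$, we get $\sigma_x=(-1)_{x,p(x)}$ for a unique smooth map $p$. The identity $\sigma_x\sigma_y\sigma_x=\sigma_{\sigma_x(y)}$ shows that $p$ commutes with the symmetries.

**Theorem 5.3.** *Let $V$ be the Jordan pair of a real or complex JB\*-triple, or a Banach Jordan pair with enough reduced elements. For bounded structural $\alpha$, let $M_\alpha^0$ be the connected component of $o^+$ in $\Phi_\alpha(M_\alpha)$. Then*
$$\alpha\mapsto(M_\alpha^0,\tilde\alpha)$$
*is a bijection from the set of bounded structural transformations onto the set of pointed conformal symmetric spaces. Its inverse is $(M,p)\mapsto dp(0)$.*

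**Proof.** Let $\alpha$ be bounded and structural. The set $\mathcal D_\alpha$ is a union of charts, and $\tilde\alpha$ is smooth by (2.2). By Theorem 2.3(2), $\Phi_\alpha(M_\alpha)$ is open and $(M_\alpha^0,\tilde\alpha)$ is a pointed conformal symmetric space. Clearly $d\tilde\alpha(0)=\alpha$.

Conversely, let $(M,p)$ be pointed, and put $\alpha=dp(0)$.

*The map $\alpha$ is structural.* For small $u\in V^+$, put $r(u)=e^{-u}.p(u)\in V^-$. Then $dr(0)=\alpha$ and $(u,p(u))=e^ue^{r(u)}(o^+,o^-)$. Hence
$$\sigma_u\sigma_0=e^ue^{2r(u)}e^u.$$
Put $u=tv$ and differentiate at $t=0$. We obtain the vector field $x\mapsto2(v+Q(x)\alpha v)$ on $V^+$ and the vector field $y\mapsto2(\alpha v+Q(y)v)$ on $V^-$. Since $\sigma_u\sigma_0$ commutes with $p$, we have, for $x$ near $0$,
$$dp(x)\circ(1+Q(x)\alpha)=\alpha+Q(p(x)). \tag{5.1}$$
Let $S$ be the defect of $\alpha$. Expanding (5.1) gives
$$dp(x)v=\alpha v-\tfrac12S(x,v,x)+O(\|x\|^3).$$
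Thus $S=-d^3p(0)$, which is totally symmetric. By Theorem 4.3, $\alpha$ is structural.

*We have $p=\alpha$ near $0$.* Being structural, the linear map $\alpha$ also satisfies (5.1). So, for small $x$, both $p(tx)$ and $t\alpha x$ solve
$$\dot y=(\alpha+Q(y))\,(1+t^2Q(x)\alpha)^{-1}x,\qquad y(0)=0,$$
on $[0,1]$. Uniqueness for ordinary differential equations gives $p(x)=\alpha x$.

*A pointed conformal symmetric space is determined by the germ of $p$ at $0$.* Let $K$ be the group generated by the $\sigma_u$, where $u$ runs through any given neighborhood of $0$ in $M$. Put $M'=Ko^+$. Since $p(ko^+)=ko^-$ for $k\in K$, it suffices to show that $M'=M$.

The map $u\mapsto\sigma_u(0)$ has differential $2$ at the origin, so $M'$ is open. Also, $M'$ is stable under $\mu$, because $\sigma_{ko^+}=k\sigma_0k^{-1}\in K$.

Let $y\in M$ lie in the closure of $M'$, and work in a chart around $y$. The partial differential $\partial_1\mu(y,y)$ equals $2$. Choose $\varepsilon>0$ such that the ball of radius $3\varepsilon$ around $y$ lies in $M$, and such that $\|\partial_1\mu-2\|\le\frac12$ when both arguments lie in this ball. Choose $z\in M'$ with $\|y-z\|<\varepsilon$. Let $C$ be the closed ball of radius $\varepsilon$ around $z$, and put $\psi=\mu(\cdot,z)$.

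For $w\in C$, the map $u\mapsto u+\frac12(w-\psi(u))$ sends $C$ into itself and has Lipschitz constant at most $\frac14$. Its fixed point $u$ satisfies
$$\psi(u)=w,\qquad\|u-z\|\le\tfrac23\|w-z\|.$$
By iteration we can write $y=\psi^n(u_n)$ with $u_n\to z$. For large $n$ we have $u_n\in M'$, and hence $y\in M'$. So $M'$ is open and closed in the connected set $M$, and $M'=M$.

Since $p$ and $\tilde\alpha$ have the same germ at $0$, we conclude that $(M,p)=(M_\alpha^0,\tilde\alpha)$. ∎

## 6. Some counterexamples

**6.1. Characteristic 5.** The factor $20$ in the proof of Proposition 4.2 reflects a real exception. Let $\mathbb K$ be a field of characteristic $5$. Put $A=\mathbb K[t]/(t^5)$, $\partial=d/dt$ and $Y=A/\mathbb K$.

Let $\omega(f,g)$ be the coefficient of $t^4$ in $fg'$. No derivative has a $t^4$-term, so $\omega$ induces a symplectic form on $Y$. This form is invariant under the Witt algebra $A\partial$, because $uf'g'+f(ug')'=(fug')'$.

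The subspaces $Y_1=\langle t,t^3\rangle$ and $Y_0=\langle t^2,t^4\rangle$ are Lagrangian. Put
$$V^+=\mathfrak{sp}(Y)\cap\operatorname{Hom}(Y_1,Y_0),\qquad V^-=\mathfrak{sp}(Y)\cap\operatorname{Hom}(Y_0,Y_1),$$
with $Q(x)y=xyx$. This is the simple Jordan pair of symmetric $2\times2$-matrices. On $V^+\oplus V^-$, the triple commutator of operators agrees up to sign with the triple bracket of $\mathfrak g$. Hence the odd part of the Witt algebra,
$$\mathfrak q=\langle\partial,\ t^2\partial,\ t^4\partial\rangle\subset V^+\oplus V^-,$$
is a Lie triple system.

Its three basis elements send $(t,t^3)$ to $(0,3t^2)$, $(t^2,3t^4)$ and $(t^4,0)$, respectively. So $\mathfrak q$ projects bijectively onto $V^+$ and is the graph of some $\alpha$. If $\alpha$ were structural, then $\mathfrak q$ would contain all cubes
$$(x+\alpha x)^3=Q(x)\alpha x+Q(\alpha x)x.$$
But $\partial^3$ is a non-zero element of $V^-$, so it does not lie in $\mathfrak q$.

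**6.2. Characteristic 3.** Let $V=(M(1,2;\mathbb K),M(2,1;\mathbb K))$ and $\alpha(x_1,x_2)=(0,x_1)^t$. Then
$$S(x,y,z)=(x_2y_1z_1-2x_1y_2z_1+x_1y_1z_2)\,(0,1)^t.$$
In characteristic $3$ this is totally symmetric and non-zero. Together with Section 6.1, this shows that Theorem 4.3(a) holds in an odd characteristic $p$ *if and only if* $p\ge7$.

**6.3. A degenerate pair.** Let $A=\mathbb K1\oplus\mathbb Ku\oplus\mathbb Kv$ be the commutative algebra with $u^2=uv=v^2=0$. Let $V=(A,A)$ with $Q(x)y=x^2y$, and define $\alpha$ by $1\mapsto u\mapsto v\mapsto0$. Writing $x_0$ for the coefficient of $1$ in $x$, we find
$$S(x,y,z)=2x_0y_0z_0\,v.$$
Thus Theorem 4.3 does not extend to all Jordan pairs, even in characteristic zero.

**6.4. The trace form and invariant measures.** Consider the positive Jordan triple system $V=\mathbb R\oplus\mathbb R^2$, with
$$Q(t,u)(t',u')=(t^2t',\langle u,u'\rangle u),$$
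and let $\alpha(t,u)=(u_1,te_1)$. Both $Q(\alpha(t,u))$ and $\alpha Q(t,u)\alpha$ send $(t',u')$ to $(u_1^2t',t^2u_1'e_1)$. So $\alpha$ is structural.

The map $\alpha$ exchanges $x=(1,0)$ and $y=(0,e_1)$, and
$$\operatorname{tr}D(x,\alpha y)=2,\qquad\operatorname{tr}D(y,\alpha x)=3.$$
Thus the symmetry of $\alpha$ with respect to the trace form, stated in [BeBi10, Section 2.4], needs a further hypothesis such as simplicity. For the same reason, $N$ cannot be replaced by $\det B$ in Lemma 3.2.

The element $[x+\alpha x,y+\alpha y]$ has trace $1$ on $V^+$. It generates a one-parameter subgroup of the transvection group of $M_\alpha^0$ which fixes $o^+$ and has non-trivial Jacobian there. Hence $M_\alpha^0$ carries no non-zero Radon measure invariant under its transvection group. This answers the question in [Be08, 5.6] in the negative, even for semisimple $V$.

**6.5. An open problem.** We do not know whether Theorem 4.3 holds for every non-degenerate Jordan pair over a ring containing $\frac1{30}$. Our proof needs reduced elements, either in $V$ or in a larger pair to which $\alpha$ extends. Sections 6.1–6.3 show that neither non-degeneracy nor the invertibility of $3$ and $5$ could be dropped from such a statement.

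## Appendix A: Reduced elements

The following rules are the Jordan counterparts of familiar properties of extremal elements of Lie algebras, cf. [CSUW01]. We include the short proofs. Let $V$ be a Jordan pair over an infinite field of characteristic different from $2$, and let $W^\pm$ be the span of the reduced elements of $V^\pm$.

**Lemma A.1.** *Let $a,d\in V^+$ and $f\in V^-$ be reduced, and let $x\in V^+$ and $y,z\in V^-$. The following statements hold, as do those obtained by exchanging the signs.*

1. *If $\nu=\lambda_a(y)$, then $D(a,y)$ and $D(y,a)$ are annihilated by the polynomial $T(T-\nu)(T-2\nu)$. Moreover, $\lambda_a(Q(y)a)=\nu^2$.*
2. *$\lambda_a(f)=\lambda_f(a)$.*
3. *$Q(y)a$ is reduced, $\{y,a,z\}\in W^-$, and $\lambda_a\{y,d,z\}=\lambda_d\{y,a,z\}$.*
4. *The element $a_t=B(x,ty)a$ is reduced for all $t$, and $\lambda_{a_t}=\lambda_a\circ B(ty,x)$ for almost all $t$. Moreover, $\{x,y,a\}\in W^+$ and $\lambda_f\{x,y,a\}=\lambda_a\{y,x,f\}$.*
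5. *Let $V$ be non-degenerate and $w\in W^-$. If $\lambda_d(w)=0$ for all reduced $d\in V^+$, then $w=0$.*

**Proof.** In (1)–(4) we may assume that the reduced elements involved are non-zero.

(1) By (J4) and (J2),
$$D(a,y)^2-\nu D(a,y)=2Q(a)Q(y),\qquad D(y,a)^2-\nu D(y,a)=2Q(y)Q(a).$$
By (J1), $D(a,y)Q(a)=Q(a)D(y,a)=2\nu Q(a)$. These relations give the first claim. Evaluating the last one at $y$ gives the second.

(2) Apply the identity $D(Q(a)f,f)=D(a,Q(f)a)$ to $a$. This gives $(\lambda_a(f)-\lambda_f(a))\lambda_a(f)=0$. Adding the same equation with $a$ and $f$ exchanged, we get $(\lambda_a(f)-\lambda_f(a))^2=0$.

(3) By (J3), the element $Q(y)a$ is reduced. If it is non-zero, its linear form is $\lambda_a\circ Q(y)$, and (2) gives
$$\lambda_d(Q(y)a)=\lambda_a(Q(y)d).$$
By symmetry this also holds if $Q(y)d\ne0$, and it is trivial if both elements vanish. Now polarize in $y$.

(4) By (J5), $Q(a_t)z=\lambda_a(B(ty,x)z)\,a_t$. Also $a_t\ne0$ for almost all $t$, so the first two claims follow. Since the field is infinite, the coefficients of the polynomial $a_t$ lie in $W^+$. The last claim is obtained from the coefficient of $t$ in $\lambda_f(a_t)=\lambda_{a_t}(f)$.

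(5) Put $d_t=B(x,tw)d$. The coefficient of $t$ in $\lambda_{d_t}(w)=0$ gives $\lambda_d(Q(w)x)=0$. So $Q(d)Q(w)=0$, and (J3) together with non-degeneracy yields $Q(w)d=0$. Thus $Q(w)W^+=0$.

By (3) and (4), the operator $Q(x)Q(w)$ maps $V^+$ into $W^+$. Hence $Q(Q(w)x)=Q(w)Q(x)Q(w)=0$ for all $x$. Using non-degeneracy twice, we obtain $w=0$. ∎
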